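\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\DD{{\mathbb D}}
\newcommand\K{{\mathcal K}}
\newcommand\cR{{\mathcal R}}
\newcommand\cA{{\mathcal A}}
\newcommand\ep{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\ov{\overline}
\newcommand\Sim{\operatorname{Sim}}
\newcommand\dom{\operatorname{dom}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{A sharp Dini condition for similarity to a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
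We determine how fast the constant in the Kreiss resolvent condition must tend to $1$ at the unit circle in order to force a Hilbert space operator to be similar to a contraction. If $\|(\lambda-T)^{-1}\|\le(1+\ep(t))/t$ for $|\lambda|=1+t$, then it suffices that $\int_0\sqrt{\ep(t)}\,dt/t<\infty$. For non-decreasing $\ep$, nothing weaker implies even power-boundedness. This answers a question of Chalmoukis, Tsikalas and Yakubovich. The proof rests on a monotone approximation of operator sequences with small one-sided Besov norm. It also shows that $T$ is similar to a contraction whenever $\sum_k(\|T^{2^k}\|-1)_+<\infty$, and it gives an extension of the Hille-Yosida theorem on Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space $H$, with spectrum in the closed unit disc. The Kreiss condition asks that $\|(\lambda-T)^{-1}\|\le K/(|\lambda|-1)$ for $|\lambda|>1$. For a matrix, it implies similarity to a contraction \cite{Kre}. In infinite dimensions the value of $K$ matters. If the condition holds with $K=1$, even if only near the unit circle, then $T$ is a $\rho$-contraction for some $\rho$, and it is similar to a contraction by a theorem of Sz.-Nagy and Foias (see \cite{SNF}). For larger $K$, the norms $\|T^n\|$ can grow at an almost linear rate \cite{STW}, although the exponent is always less than $1$ \cite{Arn}. Even power-boundedness or polynomial boundedness does not imply similarity to a contraction, by the examples of Foguel \cite{Fog} and Pisier \cite{Pis}.

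Chalmoukis, Tsikalas and Yakubovich \cite{CTY} recently examined the ground between $K=1$ and $K>1$. They considered the condition
\begin{equation}\label{kreiss}
\|(\lambda-T)^{-1}\|\le\frac{1+\ep(|\lambda|-1)}{|\lambda|-1},\qquad 1<|\lambda|\le1+\nu,
\end{equation}
where $\ep(t)\to0$ as $t\to0$. In \cite[Section 1.3]{CTY} they raised the question whether there is any strictly positive function $\ep$, however fast it decays, for which \eqref{kreiss} guarantees similarity to a contraction. They proved a positive result for operators whose spectrum meets the circle at only one point, with $\ep$ depending on the growth of the resolvent along the circle; in that case the estimate is needed only near that point. They also gave counterexamples with slowly decaying $\ep$. One of them satisfies $\|T^n\|\le1+(\log(n+1))^{-1/2}$, and it satisfies \eqref{kreiss} with $\ep(t)$ comparable to $(\log(1/t))^{-1/2}$.

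In this paper we answer the question and find the exact threshold. With no further assumption on $T$, we show in Theorem \ref{main} that \eqref{kreiss} implies similarity to a contraction if
\begin{equation}\label{dini}
\int_0^\nu\frac{\sqrt{\ep(t)}}{t}\,dt<\infty.
\end{equation}
For non-decreasing $\ep$, the condition \eqref{dini} is also necessary (Theorem \ref{equiv}). Thus $\ep(t)=(\log(1/t))^{-\gamma}$ is sufficient if and only if $\gamma>2$.

The same argument applies to norms of powers. It is elementary that $T$ is similar to a contraction if $\|T^n\|\le1$ for a single $n\ge1$ (see \cite[Problem 6]{Hal}). We show that it is enough to have $\sum_k(\|T^{2^k}\|-1)_+<\infty$, which is optimal among monotone bounds on the dyadic powers. In particular, a bound $\|T^n\|\le1+C(\log(n+1))^{-\gamma}$ suffices when $\gamma>1$. For bounds of this last form on all the powers, we do not decide the range $1/2<\gamma\le1$.

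The proof has a parallel in the way in which Batty, Gomilko, Kobos and Tomilov \cite{BGKT} construct the analytic Besov calculus (see also \cite{BGT}, and \cite{Pel} for power-bounded operators). They work from a reproducing formula, which in one variable reads
\begin{equation}\label{repB}
f(z)=f(\infty)-\frac2\pi\int_0^\infty\alpha\int_\R\frac{f'(\alpha+i\beta)}{(z+\alpha-i\beta)^2}\,d\beta\,d\alpha.
\end{equation}
At each scale $\alpha$ the kernel has bounded mass, and on Hilbert spaces Plancherel's theorem gives a corresponding bound for the resolvent. So one needs only to sum, over all scales, a supremum norm of the derivative. The resulting calculus exists for every bounded semigroup on $H$, so it cannot itself detect similarity to contractions. We work with a different object, namely the sequence $n\mapsto T^{*n}T^n$, transferred to a unitary model. Plancherel's theorem turns \eqref{kreiss} into a bound for the derivative of that sequence at each scale, and \eqref{dini} makes those bounds summable. However they are only upper bounds. The main step is an approximation result which respects the order on operators: a bounded sequence with small \emph{one-sided} Besov norm is uniformly close to a decreasing sequence.

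That step is carried out in Section \ref{sect2}. In Section \ref{sect3} we construct the unitary model and treat the case when the relevant sum is small, and in Section \ref{sect4} we remove the smallness. Section \ref{sect5} contains the examples which show optimality, and Section \ref{sect6} contains the results for $C_0$-semigroups.

\subsection*{Preliminaries}

\noindent{\it Notation:}
The open unit disc is $\DD$, the open right half-plane is $\C_+$, and $a_+=\max(a,0)$. We write $\|f\|_\infty$ for the supremum of $|f|$ on $\DD$.

\noindent{\it Forms:}
For a bounded self-adjoint operator $G$, we put $G(y)=\langle Gy,y\rangle$, and we identify $G$ with this quadratic form. Scalars stand for multiples of the identity. If a positive semi-definite form is minimised over the cosets of a linear subspace, the result is again such a form, since it is the square of a distance to a subspace in a Hilbert space.

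\noindent{\it Operators:}
The spectrum and spectral radius of $T$ are $\sigma(T)$ and $r(T)$. We let $\Sim(T)\in[1,\infty]$ be the infimum of all $S$ for which there is an operator $Q$ with $1\le Q\le S^2$ and $T^*QT\le Q$. So $\Sim(T)$ is finite precisely when $T$ is similar to a contraction. By compactness in the weak operator topology, a finite infimum is attained, and
\begin{equation}\label{simr}
\Sim(T)\le\sup_{0<r<1}\Sim(rT).
\end{equation}
If $r(T)<1$, then $\Sim(T)<\infty$, by Rota's choice $Q=\sum_{n\ge0}T^{*n}T^n$ \cite{Rot}.

\noindent{\it Standard theorems:}
We use the following results.
\begin{itemize}
\item If $T$ is a contraction on $H$, there are Hilbert spaces $H\subseteq\K_+\subseteq\K$ and a unitary operator $U$ on $\K$ such that $U\K_+\subseteq\K_+$ and $\pi Uh=T\pi h$ for $h\in\K_+$, where $\pi$ is the orthogonal projection onto $H$ (Sz.-Nagy; \cite[Section I.4]{SNF}).
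\item If $A$ is densely defined on $H$, $\Re\langle Ay,y\rangle\ge0$ for $y\in\dom(A)$, and $1+A$ is surjective, then $-A$ generates a contraction semigroup (Lumer-Phillips; \cite[Theorem II.3.15]{EN}).
\item If $-A$ generates a $C_0$-semigroup on $H$, and $(A+\lambda)^{-1}$ exists and is uniformly bounded for $\lambda\in\C_+$, then $\|e^{-tA}\|$ decays exponentially (Gearhart-Pr\"uss; \cite[Theorem V.1.11]{EN}).
\end{itemize}

\section{Reproducing formulas and monotone sequences}\label{sect2}

\subsection*{Windows}
We measure derivatives at the scale $N=2^k$ by means of discrete quadratic B-splines. For $k\ge0$ and $i\in\Z$, define functions $w_k$ and $w_{k,i}$ on $\Z$ by
\[
\sum_{n\in\Z}w_k(n)z^n=\frac{(1+z+\dots+z^{N-1})^3}{N^2},\qquad w_{k,i}(n)=w_k(n-iN).
\]
We call $w_{k,i}$ a \emph{window of level} $k$. It is non-negative, and its support consists of the integers in $[iN,iN+3N-3]$. The windows of level $0$ are the indicator functions of single points.

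\begin{lemma}\label{windows}
Let $k\ge0$ and $N=2^k$.
\begin{enumerate}[\rm(i)]
\item $w_{k+1,i}=\frac14w_{k,2i}+\frac34w_{k,2i+1}+\frac34w_{k,2i+2}+\frac14w_{k,2i+3}$.
\item $\sum_{i\in\Z}w_{k,i}=1$.
\item $w_k$ is a convex combination of indicator functions of blocks of $N$ consecutive integers. In particular, its sum is $N$ and its total variation is at most $2$.
\item $\sum_{n\in\Z}\big(\sqrt{w_k(n)}-\sqrt{w_k(n-1)}\big)^2\le6/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $k$ to $k+1$ multiplies the generating function by $(1+z^N)^3/4$, which gives (i). When (i) is summed over $i$, each window of level $k$ receives the total coefficient $\frac14+\frac34=1$, so (ii) follows by induction. Statement (iii) holds because $N^{-2}(1+\dots+z^{N-1})^2$ has non-negative coefficients with sum $1$. The calculation for (iv) is in the Appendix.
\end{proof}

\subsection*{A reproducing formula}
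Let $(G_n)_{n\in\Z}$ be operators on a Hilbert space $\K$, with $0\le G_n\le1$. For a finitely supported function $\phi:\Z\to\R$, put
\begin{equation}\label{defD}
D(\phi):=\sum_n\phi(n)(G_n-G_{n+1})=\sum_n\big(\phi(n)-\phi(n-1)\big)G_n.
\end{equation}

Fix $J\in\N$. We form a finite forest in which each node $v$ has a level $k$ and a weight $c_v>0$, and carries a function $\phi_v=c_vw_{k,i}$ for some $i$. There are three roots, of level $J$ and weight $1$, carrying $w_{J,-2}$, $w_{J,-1}$ and $w_{J,0}$. A node $v$ of level $k\ge1$ has four children of level $k-1$, which carry the four terms into which $\phi_v$ is split by Lemma \ref{windows}(i). We write $u\prec v$ if $u$ is a child of $v$, so
\begin{equation}\label{children}
\sum_{u\prec v}\phi_u=\phi_v,\qquad\sum_{u\prec v}c_u=2c_v.
\end{equation}
The nodes of level $0$ are the leaves. Different nodes may carry multiples of the same window. Their total weight is at most $1$, by induction downwards from level $J$ and the count in the proof of Lemma \ref{windows}(ii).

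For $0\le m<2^J$, let $\cR_m$ be the set of nodes $v$ such that $\phi_v$ is supported in $[m,\infty)$ and no proper ancestor of $v$ has this property. Let $\cA_m$ be the set of all proper ancestors of nodes in $\cR_m$.

\begin{lemma}\label{repro}
There is a self-adjoint operator $G_*$, with $\|G_*\|\le6$, such that
\begin{equation}\label{rep}
G_m=G_*+\sum_{v\in\cR_m}D(\phi_v),\qquad0\le m<2^J.
\end{equation}
On each level, the total weight of $\cA_m$ is at most $3$, and the total weight of $\cR_m$ is at most $6$.
\end{lemma}

\begin{proof}
Let $\rho=w_{J,-2}+w_{J,-1}+w_{J,0}$. By Lemma \ref{windows}, $\rho=1$ on $[0,2^J)$, and the total variation of $\rho$ is at most $6$. Each leaf supported in $[m,\infty)$ equals, or descends from, exactly one node of $\cR_m$, and no other leaf does. Hence $\sum_{v\in\cR_m}\phi_v=\rho\,1_{[m,\infty)}$. Now \eqref{defD} gives \eqref{rep}, with
\[
G_*=\sum_{n\ge2^J}\big(\rho(n-1)-\rho(n)\big)G_n.
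\]

If $v\in\cA_m$, then the support of $\phi_v$ is a block of integers which meets $[m,\infty)$ but is not contained in it. So the support contains $m$. At most three windows of a given level have this property, which proves the claim for $\cA_m$. Each node of $\cR_m$ is a root or a child of a node of $\cA_m$, so the claim for $\cR_m$ follows from \eqref{children}.
\end{proof}

The formula \eqref{rep} is a discrete counterpart of \eqref{repB}. It shows that
\[
\|G_m-G_*\|\le6\sum_{k\ge0}\sup_i\|D(w_{k,i})\|,
\]
so a sequence with small Besov seminorm is close to a constant.

\subsection*{Monotone approximation}
Let $b_k$ be the least non-negative number such that
\[
D(w_{k,i})\ge-b_k,\qquad i\in\Z,
\]
and call $B:=\sum_{k\ge0}b_k$ the \emph{one-sided Besov norm} of $(G_n)$. It vanishes if and only if $G_{n+1}\le G_n$ for all $n$. By Lemma \ref{windows}(i), $b_{k+1}\le2b_k$.

A scalar sequence can be made monotone by taking a running supremum, but there is no such operation on operators. Instead we replace the terms in \eqref{rep} by positive operators, in a way which does not depend on $m$. The corrections are made to square roots, so that their squares add up over the levels.

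\begin{prop}\label{monotone}
Assume that $0\le G_n\le1$ for all $n\in\Z$, and that $B\le1$. For each $J\in\N$, there are self-adjoint operators $\wt G_0\ge\wt G_1\ge\dots\ge\wt G_{2^J-1}$ such that
\[
\|G_m-\wt G_m\|\le30\sqrt B,\qquad0\le m<2^J.
\]
\end{prop}

\begin{proof}
For a node $v$ of level $k$, let $P_v=D(\phi_v)+c_vb_k\ge0$. If $k\ge1$, then \eqref{children} gives
\[
\sum_{u\prec v}P_u=P_v+\eta_v,\qquad\text{where}\quad0\le\eta_v:=c_v(2b_{k-1}-b_k)\le2c_vb_{k-1}.
\]
So the map
\[
\big(P_v^{1/2}y,\,\eta_v^{1/2}y\big)\mapsto\big(P_u^{1/2}y\big)_{u\prec v},\qquad y\in\K,
\]
is a well-defined isometry from a linear subspace of $\K^2$ into $\K^4$. Extend it to a contraction $V_v:\K^2\to\K^4$. Define operators $F_v$ on $\K$, starting from $F_v=P_v^{1/2}$ at the roots, by the rule
\[
(F_uy)_{u\prec v}=V_v(F_vy,0),\qquad y\in\K.
\]
Then put
\[
\wt G_m=G_*+\sum_{v\in\cR_m}F_v^*F_v.
\]

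Since $V_v$ is a contraction, $\sum_{u\prec v}F_u^*F_u\le F_v^*F_v$. By induction on the level, the same inequality holds when the sum is taken over any set of descendants of $v$, none of which descends from another. Every node of $\cR_{m+1}$ equals, or descends from, a node of $\cR_m$, and no node of $\cR_{m+1}$ descends from another. Therefore $\wt G_{m+1}\le\wt G_m$.

To estimate the error, fix $m$ and a unit vector $y\in\K$, and let $e_v=\|P_v^{1/2}y-F_vy\|^2$. Then $e_v=0$ at the roots. Moreover,
\[
\big(P_u^{1/2}y-F_uy\big)_{u\prec v}=V_v\big(P_v^{1/2}y-F_vy,\,\eta_v^{1/2}y\big),
\]
so $\sum_{u\prec v}e_u\le e_v+\eta_v$. We sum this inequality over $v\in\cA_m$. The sets $\cA_m$ and $\cR_m$ are disjoint, and each of their nodes, apart from roots, occurs on the left-hand side. After cancellation, Lemma \ref{repro} gives
\begin{equation}\label{errors}
\sum_{v\in\cR_m}e_v\le\sum_{v\in\cA_m}\eta_v\le6B.
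\end{equation}
Define $p,q\ge0$ by $p^2=\sum_{v\in\cR_m}\|P_v^{1/2}y\|^2$ and $q^2=\sum_{v\in\cR_m}\|F_vy\|^2$. By Lemma \ref{repro},
\[
p^2=G_m(y)-G_*(y)+\theta,\qquad q^2=\wt G_m(y)-G_*(y),
\]
where $0\le\theta\le6B$. In particular, $p^2\le13$. By \eqref{errors}, $|p-q|\le\sqrt{6B}$. Hence
\[
|G_m(y)-\wt G_m(y)|\le\sqrt{6B}\,\big(2\sqrt{13}+\sqrt6\big)+6B\le30\sqrt B.\qedhere
\]
\end{proof}

When the sequence comes from a unitary operator, the approximation can be chosen to have the same form.

\begin{cor}\label{invariant}
Let $U$ be a unitary operator on $\K$, let $0\le G\le1$, and assume that the sequence $G_n=U^{-n}GU^n$ has one-sided Besov norm $B\le1$. Then there is an operator $\wt G$ such that
\[
U^*\wt GU\le\wt G,\qquad G\le\wt G\le G+60\sqrt B.
\]
\end{cor}

\begin{proof}
For a given $J$, let $Y_m=U^m\wt G_mU^{-m}$, with $\wt G_m$ as in Proposition \ref{monotone}. Then $\|Y_m-G\|\le30\sqrt B$ and $U^*Y_{m+1}U\le Y_m$. The mean $X_J$ of $Y_0,\dots,Y_{2^J-1}$ satisfies $\|X_J-G\|\le30\sqrt B$ and
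\[
U^*X_JU-X_J\le2^{-J}\big(U^*Y_0U-Y_{2^J-1}\big)\le62\cdot2^{-J}.
\]
Let $X$ be a cluster point of $(X_J)$ in the weak operator topology, and take $\wt G=X+30\sqrt B$.
\end{proof}

\section{Similarity: set-up}\label{sect3}

In this section and the next, $T$ is a bounded operator on $H$ with $\sigma(T)\subseteq\ov\DD$. For $t>0$, let
\[
\ep_T(t):=\Big(t\max_{|\lambda|=1+t}\|(\lambda-T)^{-1}\|-1\Big)_+.
\]
We treat resolvents and powers together, by putting
\begin{equation}\label{defd}
d_k(T):=\min\Big\{\big(\|T^{2^k}\|^2-1\big)_+,\ \inf_{0<t\le1}\Big(2^{k+1}t\,\ep_T(t)+\frac{12}{2^kt}\Big)\Big\}
\end{equation}
and $\Delta(T):=\sum_{k\ge0}d_k(T)$.

Assume for the moment that $r(T)<1$. Then $S:=\Sim(T)$ is finite, and there is a Hilbert norm $|\cdot|$ on $H$ such that
\[
\|x\|\le|x|\le S\|x\|,\qquad|Tx|\le|x|,\qquad x\in H.
\]
We will use this norm to construct another one, and the minimality of $S$ will then give a bound for $S$. Let $U$, $\K_+$, $\K$ and $\pi$ be given by Sz.-Nagy's theorem for the contraction $T$ on $(H,|\cdot|)$, and denote the norm of $\K$ also by $|\cdot|$. For $\tau>0$, we transfer the original norm to $\K$ by means of the form
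\begin{equation}\label{defG}
G(y):=\inf_{h\in\K_+}\big(\tau\|\pi h\|^2+|y-h|^2\big),\qquad y\in\K.
\end{equation}
This is a parallel sum in the sense of \cite{AD}.

\begin{lemma}\label{model}
The form \eqref{defG} has the following properties.
\begin{enumerate}[\rm(i)]
\item $0\le G\le1$.
\item $\tau(1+\tau)^{-1}\|\pi y\|^2\le G(y)\le\tau\|\pi y\|^2$ for $y\in\K_+$.
\item If $f$ is holomorphic in a neighbourhood of $\ov\DD$, then
\[
G(f(U)y)\le\max\big(\|f\|_\infty,\|f(T)\|\big)^2\,G(y),\qquad y\in\K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The choices $h=0$ and $h=y$ give the upper bounds in (i) and (ii). The lower bound in (ii) follows from
\[
\|\pi y\|^2\le\big(\|\pi h\|+|y-h|\big)^2\le(\tau^{-1}+1)\big(\tau\|\pi h\|^2+|y-h|^2\big).
\]
If $h\in\K_+$, then $f(U)h\in\K_+$ and $\pi f(U)h=f(T)\pi h$. So
\[
G(f(U)y)\le\tau\|f(T)\pi h\|^2+|f(U)(y-h)|^2,
\]
and (iii) follows on taking the infimum over $h$.
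\end{proof}

The next lemma is where Plancherel's theorem converts a resolvent estimate into an estimate at one scale. The calculation with the square root of the window is a variant of the IMS localisation formula (see \cite[Section 3.1]{CFKS}).

\begin{lemma}\label{scale}
For the sequence $G_n=U^{-n}GU^n$, we have $b_k\le d_k(T)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $N=2^k$, let $y\in\K$ with $|y|=1$, and put $g(n)=G(U^ny)\in[0,1]$. The operators $D(w_{k,i})$, $i\in\Z$, are unitarily equivalent to each other. So it suffices to show that
\[
I:=\sum_nw_k(n)\big(g(n+1)-g(n)\big)\le d_k(T).
\]

By Lemma \ref{windows}(iii), $I$ is a convex combination of the numbers $g(n+N)-g(n)$. Each of them is at most $(\|T^N\|^2-1)_+$, by Lemma \ref{model}(iii) with $f(z)=z^N$.

Now let $0<t\le1$, $\ep=\ep_T(t)$, $|\zeta|=1$ and $\lambda=(1+t)\zeta$. Lemma \ref{model}(iii), with $f(z)=(\lambda-z)^{-1}$, shows that
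\[
G((\lambda-U)u)\ge t^2(1+\ep)^{-2}G(u)\ge t^2(1-2\ep)G(u),\qquad u\in\K.
\]
Expanding both sides, one sees that
\begin{equation}\label{identity}
G((\lambda-U)u)=t^2G(u)+(1+t)G((\zeta-U)u)-t\big(G(Uu)-G(u)\big).
\end{equation}
Hence
\begin{equation}\label{pointwise}
G(Uu)-G(u)\le2t\ep\,G(u)+\frac2t\,G((\zeta-U)u).
\end{equation}
Let $\psi=\sqrt{w_k}$, and take $u=\sum_n\psi(n)\zeta^{-n}U^ny$. Then
\[
(\zeta-U)u=\sum_n\big(\psi(n)-\psi(n-1)\big)\zeta^{1-n}U^ny.
\]
We average \eqref{pointwise} over $\zeta$ in the unit circle. Plancherel's theorem and Lemma \ref{windows} give
\[
I\le2t\ep\sum_n\psi(n)^2g(n)+\frac2t\sum_n\big(\psi(n)-\psi(n-1)\big)^2g(n)\le2Nt\ep+\frac{12}{Nt}.\qedhere
\]
\end{proof}

We return from $\K$ to $H$ by taking a quotient norm, as in the similarity theorems of Holbrook \cite{Hol} and Paulsen \cite[Chapter 9]{Pau}.

\begin{prop}\label{small}
Let $\sigma(T)\subseteq\ov\DD$, and assume that $\Delta(T)\le\delta$, where $0<\delta\le10^{-6}$. Then
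\[
\Sim(T)\le1+16\,\delta^{1/4}\le2.
\]
\end{prop}

\begin{proof}
Let $0<r<1$. Since $\lambda(\lambda-rT)^{-1}=\mu(\mu-T)^{-1}$ for $\mu=\lambda/r$, the maximum principle shows that $\ep_{rT}\le\ep_T$. So $\Delta(rT)\le\Delta(T)$, and by \eqref{simr} we may assume that $r(T)<1$.

Use the construction above with $\tau^2=60\sqrt\delta$, so $\tau<1/4$. By Lemma \ref{scale} and Corollary \ref{invariant}, there is $\wt G$ such that $U^*\wt GU\le\wt G$ and $G\le\wt G\le G+\tau^2$. Define a form on $H$ by
\[
Q(x)=\inf\big\{\wt G(h):h\in\K_+,\ \pi h=x\big\}.
\]
If $h\in\K_+$ and $\pi h=x$, then $Uh\in\K_+$, $\pi Uh=Tx$ and $\wt G(Uh)\le\wt G(h)$. Thus $Q(Tx)\le Q(x)$. By Lemma \ref{model}(ii),
\[
\frac\tau{1+\tau}\|x\|^2\le Q(x)\le\wt G(x)\le\tau\|x\|^2+\tau^2|x|^2\le\tau(1+\tau S^2)\|x\|^2.
\]
The definition of $S=\Sim(T)$ now implies that $S^2\le(1+\tau)(1+\tau S^2)$. Since $S$ is finite and $\tau<1/4$,
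\[
S^2\le\frac{1+\tau}{1-\tau-\tau^2}\le1+4\tau.
\]
Hence $S\le1+2\tau\le1+16\,\delta^{1/4}$.
\end{proof}

\section{Similarity: the main results}\label{sect4}

The smallness assumption in Proposition \ref{small} can be removed by a preliminary change of norm.

\begin{thm}\label{general}
Let $T$ be a bounded operator on a Hilbert space, with $\sigma(T)\subseteq\ov\DD$. If $\Delta(T)<\infty$, then $T$ is similar to a contraction.
\end{thm}

\begin{proof}
For $R>1$, the formula $\|x\|_R^2=\sum_{n\ge0}R^{-2n}\|T^nx\|^2$ defines an equivalent Hilbert norm. We have $\|T\|_R\le R$, and $\|C\|_R\le\|C\|$ for every bounded operator $C$ which commutes with $T$. So the value of \eqref{defd} in the new norm is at most
\[
\min\big\{d_k(T),\,R^{2^{k+1}}-1\big\}.
\]
By dominated convergence, the sum of these numbers tends to $0$ as $R\to1$. Thus Proposition \ref{small} applies in $(H,\|\cdot\|_R)$ when $R$ is close to $1$.
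\end{proof}

\begin{cor}\label{powers}
Let $T$ be a bounded operator on a Hilbert space, and assume that
\[
\sum_{k\ge0}\big(\|T^{2^k}\|-1\big)_+<\infty.
\]
Then $T$ is similar to a contraction. In particular, this holds if $\|T^n\|\le1+\beta_n$ for all $n\ge1$, where $(\beta_n)$ is non-negative and non-increasing, and $\sum_n\beta_n/n<\infty$.
\end{cor}

\begin{proof}
The norms $\|T^{2^k}\|$ are bounded, so $r(T)\le1$ and $\Delta(T)<\infty$. The last statement follows by Cauchy condensation.
\end{proof}

For resolvent conditions, the best choice of $t$ in \eqref{defd} is not $2^{-k}$. It is determined roughly by $2^kt\sqrt{\ep_T(t)}=1$, and this is the source of the square root in \eqref{dini}.

\begin{lemma}\label{summation}
Let $(t_j)_{j\ge0}$ be a sequence in $(0,1]$ which decreases to $0$ and satisfies $t_{j-1}\le3t_j$ for $j\ge1$. Then
\[
\sum_{k\ge l}d_k(T)\le\frac{28}{2^lt_0}+84\sum_{j\ge0}\sqrt{\ep_T(t_j)},\qquad l\ge0.
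\]
\end{lemma}

\begin{proof}
Put $\ep_j=\ep_T(t_j)$. We may assume that the right-hand side is finite, so $(\ep_j)$ is bounded. For each $k\ge l$, let $j(k)$ be the least $j$ such that $2^kt_j\sqrt{\ep_j}\le1$. Taking $t=t_{j(k)}$ in \eqref{defd} gives
\[
d_k(T)\le\frac{14}{2^kt_{j(k)}}.
\]
The terms with $j(k)=0$ contribute at most $28/(2^lt_0)$. If $j(k)=j\ge1$, then
\[
\frac1{2^kt_j}\le\frac3{2^kt_{j-1}}<3\sqrt{\ep_{j-1}}.
\]
For a fixed $j$, the numbers on the left are distinct terms of a geometric progression with ratio $1/2$. So those values of $k$ contribute at most $14\cdot6\sqrt{\ep_{j-1}}$.
\end{proof}

We can now answer the question from \cite{CTY}.

\begin{thm}\label{main}
Let $\nu>0$, and let $\ep:(0,\nu]\to[0,\infty)$ be a measurable function satisfying \eqref{dini}. There is a finite constant $C_\ep$ such that $\Sim(T)\le C_\ep$ for every Hilbert space operator $T$ which has $\sigma(T)\subseteq\ov\DD$ and satisfies \eqref{kreiss}.
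\end{thm}

\begin{proof}
We may assume that $\nu\le1$. Since
\[
\int_{\nu/2}^\nu\sum_{j\ge0}\sqrt{\ep(2^{-j}s)}\,\frac{ds}s=\int_0^\nu\sqrt{\ep(t)}\,\frac{dt}t<\infty,
\]
there is $s\in(\nu/2,\nu]$ such that $\sum_j\sqrt{\ep(2^{-j}s)}<\infty$. By \eqref{kreiss}, $\ep_T\le\ep$ on $(0,\nu]$. Lemma \ref{summation}, with $t_j=2^{-j}s$, shows that $\Delta(T)<\infty$. By Theorem \ref{general}, $\Sim(T)<\infty$.

To see that the bound is uniform, let $(T_m)$ be any sequence of operators satisfying the hypotheses. Cauchy's integral formula on the circle $|\lambda|=1+\nu$ shows that $\sup_m\|T_m\|<\infty$. By \eqref{kreiss} and the maximum principle, $\sup_m\|(\lambda-T_m)^{-1}\|<\infty$ for each $|\lambda|>1$. So $T=\bigoplus_mT_m$ also satisfies the hypotheses, and $\sup_m\Sim(T_m)\le\Sim(T)<\infty$.
\end{proof}

In particular, under \eqref{kreiss} and \eqref{dini} the constants in the Kreiss matrix theorem do not depend on the size of the matrix.

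\section{Optimality of the conditions}\label{sect5}

\subsection*{Resolvents}
Weighted shifts are a familiar source of operators which satisfy the Kreiss condition without being power-bounded (see \cite{BBMP} and \cite{CTY}). Here we need a resolvent bound whose excess is quadratic in the perturbation of the weights, and we obtain it from Hardy's inequality.

\begin{lemma}\label{shift}
Let $\ep:(0,\infty)\to[0,1]$ be non-decreasing, and let $T$ be the weighted shift on $\ell^2(\N)$ defined by
\[
Te_n=\Big(1+\frac{a_n}n\Big)e_{n+1},\qquad a_n=\frac{\sqrt{\ep(1/n)}}{48},\qquad n\ge1.
\]
Then $\sigma(T)\subseteq\ov\DD$, and $\ep_T(t)\le\ep(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
The weights tend to $1$, so $r(T)=1$. Let $Z$ be the unweighted shift. For $y\in\ell^2(\N)$, put $\wt y=(y_n/n)_{n\ge1}$. By Hardy's inequality,
\[
\|\wt y\|\le2\|(1-Z)y\|\le2\|(1-T)y\|+\tfrac1{24}\|\wt y\|,
\]
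so $\|\wt y\|\le4\|(1-T)y\|$. Moreover, $\|Ty\|^2-\|y\|^2\le\sum_n3a_nn^{-1}|y_n|^2$. The algebraic identity \eqref{identity} holds for every form and every operator, so
\[
\|(1+t-T)y\|^2\ge t^2\|y\|^2+\sum_{n\ge1}\frac tn\Big(\frac1{16nt}-3a_n\Big)|y_n|^2.
\]
We claim that
\[
3a_n\le\frac1{16nt}+\frac{nt\,\ep(t)}2.
\]
If $nt\le1$, this holds because $3a_n\le1/16$. If $nt\ge1$, the right-hand side is at least $\sqrt{\ep(t)/8}\ge\sqrt{\ep(1/n)/8}\ge3a_n$. It follows that
\[
\|(1+t-T)y\|^2\ge t^2\Big(1-\frac{\ep(t)}2\Big)\|y\|^2\ge\frac{t^2}{(1+\ep(t))^2}\|y\|^2.
\]
Since $\zeta T$ is unitarily equivalent to $T$ for $|\zeta|=1$, this proves the lemma.
\end{proof}

\begin{thm}\label{equiv}
Let $\ep:(0,\nu]\to[0,\infty)$ be non-decreasing, and consider the class of all Hilbert space operators $T$ which have $\sigma(T)\subseteq\ov\DD$ and satisfy \eqref{kreiss}. The following are equivalent.
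\begin{enumerate}[\rm(i)]
\item Every operator in the class is similar to a contraction.
\item Every operator in the class is power-bounded.
\item $\displaystyle\int_0^\nu\sqrt{\ep(t)}\,\frac{dt}t<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, (iii) implies (i), and clearly (i) implies (ii). Assume that (iii) fails. Extend $\ep$ by the constant $\ep(\nu)$, and replace it by $\min(\ep,1)$. The integral still diverges, so $\sum_n\sqrt{\ep(1/n)}/n=\infty$. The shift in Lemma \ref{shift} belongs to the class, and $\|T^ne_1\|=\prod_{j=1}^n(1+a_j/j)\to\infty$.
\end{proof}

\subsection*{Powers}
The following example, modelled on Takagi's function, shows that the summability in Corollary \ref{powers} cannot be relaxed.

\begin{exa}\label{takagi}
Let $(\gamma_k)_{k\ge0}$ be non-negative and non-increasing, with $\sum_k\gamma_k=\infty$, and let $c_k=\log(1+\gamma_k)$. Define
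\[
\theta(n)=\sum_{l\ge1}c_l\dist(2^{-l}n,\Z),\qquad Te_n=e^{\theta(n+1)-\theta(n)}e_{n+1},\qquad n\ge0,
\]
where $(e_n)_{n\ge0}$ is an orthonormal basis. The terms with $l\le k$ are unchanged when $n$ is increased by $2^k$, so
\[
\theta(n+2^k)-\theta(n)\le\sum_{l>k}2^{k-l}c_l\le c_k.
\]
Thus $\|T^{2^k}\|\le1+\gamma_k$ for all $k$. On the other hand, the mean of $\theta(n)$ over $0\le n<2^J$ is at least $\frac14\sum_{l=1}^Jc_l$, which tends to infinity with $J$. Since $\|T^ne_0\|=e^{\theta(n)}$, the operator $T$ is not power-bounded.
\end{exa}

\section{Generators of semigroups}\label{sect6}

In this section, $A$ is a closed, densely defined operator on $H$ with $\sigma(A)\subseteq\ov\C_+$. We consider the condition
\begin{equation}\label{HY}
\|(A+\lambda)^{-1}\|\le\frac{1+\ep(\Re\lambda)}{\Re\lambda},\qquad\lambda\in\C_+,
\end{equation}
where $\ep:(0,\infty)\to[0,\infty)$ is bounded and measurable. When $\ep=0$, this is the Hille-Yosida condition for a contraction semigroup. We do not assume in advance that $-A$ is a generator. Put
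\[
\kappa_A(\alpha):=\Big(\alpha\sup_{\Re\lambda\ge\alpha}\|(A+\lambda)^{-1}\|-1\Big)_+,\qquad\Sigma(A):=\sum_{j\in\Z}\sqrt{\kappa_A(2^j)}.
\]
Under \eqref{HY} the resolvent is bounded on each of these half-planes. By the maximum principle, the supremum may be taken over the line $\Re\lambda=\alpha$, so $\kappa_A\le\ep$.

\begin{lemma}\label{smallA}
Assume that \eqref{HY} holds and that $\Sigma(A)\le10^{-8}$. Then $-A$ generates a contraction semigroup with respect to an equivalent Hilbert norm.
\end{lemma}

\begin{proof}
For $m\in\N$, let $h=2^{-m}$ and $T_m=(1+hA)^{-1}$. If $|\mu|=1+t>1$, then
\[
(\mu-T_m)^{-1}=\frac1\mu+\frac1{\mu^2h}\Big(A+\frac{1-\mu^{-1}}h\Big)^{-1},\qquad\Re\frac{1-\mu^{-1}}h\ge\alpha:=\frac t{(1+t)h}.
\]
Hence $\sigma(T_m)\subseteq\ov\DD$, and
\[
\|(\mu-T_m)^{-1}\|\le\frac1{1+t}+\frac{1+\kappa_A(\alpha)}{t(1+t)}\le\frac{1+\kappa_A(\alpha)}t.
\]
For $t_j=(2^{j+1}-1)^{-1}$, this says that $\ep_{T_m}(t_j)\le\kappa_A(2^{m-j-1})$. In addition, $\|T_m\|\le1+\kappa_A(2^m)$. By Lemma \ref{summation},
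\[
\Delta(T_m)\le\sum_{k<l}\Big((1+\kappa_A(2^m))^{2^{k+1}}-1\Big)+\frac{28}{2^l}+84\,\Sigma(A)
\]
for every $l$. Since $\kappa_A(2^m)\to0$, a sufficiently large fixed choice of $l$ shows that $\Delta(T_m)\le10^{-6}$ for all large $m$. By Proposition \ref{small}, there are operators $Q_m$ such that $1\le Q_m\le4$ and $Q_m(y)\le Q_m(y+hAy)$ for $y\in\dom(A)$. Thus
\[
2\Re\langle Q_mAy,y\rangle\ge-4h\|Ay\|^2.
\]
If $Q$ is a cluster point of $(Q_m)$ in the weak operator topology, then $1\le Q\le4$ and $\Re\langle QAy,y\rangle\ge0$. The Lumer-Phillips theorem completes the proof.
\end{proof}

\begin{thm}\label{semigroups}
Assume that one of the following holds.
\begin{enumerate}[\rm(i)]
\item $A$ satisfies \eqref{HY}, and $\displaystyle\int_0^\infty\sqrt{\ep(\alpha)}\,\frac{d\alpha}\alpha<\infty$.
\item $-A$ generates a $C_0$-semigroup, and $\displaystyle\sum_{k\in\Z}\big(\|e^{-2^kA}\|-1\big)_+<\infty$.
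\end{enumerate}
Then $-A$ generates a $C_0$-semigroup which is similar to a contraction semigroup.
\end{thm}

\begin{proof}
(i) As in the proof of Theorem \ref{main}, $\sum_{j\in\Z}\sqrt{\ep(2^js)}<\infty$ for some $s>0$. Replacing $A$ by $A/s$, we may assume that $\Sigma(A)<\infty$. For $\omega>0$ we have $\kappa_{A+\omega}\le\kappa_A$, and $\kappa_{A+\omega}(\alpha)\to0$ as $\omega\to\infty$, for each $\alpha$. By dominated convergence, Lemma \ref{smallA} applies to $A+\omega$ for large $\omega$. So $-A$ generates a $C_0$-semigroup. By the Gearhart-Pr\"uss theorem, $e^{-\omega t}\|e^{-tA}\|$ decays exponentially for every $\omega>0$. We may therefore define equivalent Hilbert norms by
\begin{equation}\label{renorm}
\|x\|_\omega^2=\|x\|^2+\omega^{-1}P(x),\qquad P(x)=\int_0^\infty e^{-2\omega t}\|e^{-tA}x\|^2\,dt.
\end{equation}
This change does not increase the norm of any operator which commutes with the semigroup.

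Let $\omega<\alpha\le1/\omega$, $\Re\lambda=\alpha$, $y\in\dom(A)$ and $x=(A+\lambda)y$. We have $2\Re\langle P(A+\omega)y,y\rangle=\|y\|^2$. Writing $x=(\alpha-\omega)y+(A+\omega+\lambda-\alpha)y$ and expanding, we obtain
\[
P(x)\ge(\alpha-\omega)^2P(y)+(\alpha-\omega)\|y\|^2.
\]
Hence $\|x\|_\omega\ge(\alpha-\omega)\|y\|_\omega$. So the value of $\kappa_A(\alpha)$ in the new norm is at most $\omega/(\alpha-\omega)$. For every $\alpha>0$, it is also at most the original value. By dominated convergence, Lemma \ref{smallA} applies in $(H,\|\cdot\|_\omega)$ for small $\omega$.

(ii) The growth bound of the semigroup is at most $0$, so the norms \eqref{renorm} are again available. Fix $t>0$, and let $M=\sup_{0\le s\le t}\|e^{-sA}\|$. Then
\[
P(e^{-tA}x)\le e^{2\omega t}P(x)-\int_0^t\|e^{-sA}x\|^2\,ds\le e^{2\omega t}P(x)-tM^{-2}\|e^{-tA}x\|^2.
\]
Thus $\|e^{-tA}\|_\omega\le e^{\omega t}$ whenever $\omega\le tM^{-2}$. By dominated convergence, we may fix $\omega$ so that
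\[
\sum_{k\in\Z}\big(\|e^{-2^kA}\|_\omega^2-1\big)_+\le10^{-6}.
\]
For each $m\in\N$, Proposition \ref{small} gives a form $Q_m$ on $(H,\|\cdot\|_\omega)$, with $1\le Q_m\le4$, for which $e^{-2^{-m}A}$ is a contraction. A cluster point $Q$ in the weak operator topology satisfies $Q(e^{-tA}x)\le Q(x)$ for all dyadic rationals $t>0$, and then for all $t>0$ by strong continuity.
\end{proof}

Theorem \ref{semigroups}(i) applies to $\ep(\alpha)=(2+|\log\alpha|)^{-\gamma}$ for every $\gamma>2$. When $\gamma=2$, there need not be a semigroup at all.

\begin{exa}
Let $L(s)=2+|\log s|$ and $\ep(\alpha)=L(\alpha)^{-2}$. For $m\ge2$, let $W_m(s)=(32sL(s))^{-1}$ on $[1/m,1]$, and $W_m=0$ elsewhere. On $L^2(0,\infty)$, let $A_my=y'-W_my$, with domain $\{y\in H^1(0,\infty):y(0)=0\}$. Then $-A_m$ generates a bounded semigroup of weighted translations, and
\[
\|e^{-A_m}\|=\exp\int_0^1W_m(s)\,ds\to\infty,\qquad m\to\infty.
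\]
Hardy's inequality gives $\|y/s\|\le4\|A_my\|$, as in Lemma \ref{shift}. So, for $\alpha>0$,
\[
\|(A_m+\alpha)y\|^2\ge\alpha^2\|y\|^2+\int_0^\infty\frac\alpha s\Big(\frac1{16\alpha s}-\frac1{16L(s)}\Big)|y(s)|^2\,ds.
\]
Put $u=\alpha s$. The bracket is non-negative if $u\le L(s)$. If $u\ge L(s)$, then
\[
u\,\ep(\alpha)\ge\frac u{(L(s)+\log u)^2}\ge\frac1{4L(s)},
\]
because the middle term increases with $u$. In both cases the bracket is at least $-u\,\ep(\alpha)/2$, so
\[
\|(A_m+\alpha)y\|^2\ge\alpha^2\big(1-\ep(\alpha)/2\big)\|y\|^2.
\]
Since $A_m+i\beta$ is unitarily equivalent to $A_m$ for $\beta\in\R$, each $A_m$ satisfies \eqref{HY}. Then $A=\bigoplus_mA_m$ satisfies \eqref{HY}, but $-A$ does not generate a $C_0$-semigroup.
\end{exa}

\section{Appendix}

Here we prove Lemma \ref{windows}(iv). Write $w=w_k$ and $w'(n)=w(n)-w(n-1)$. Only the terms with $0\le n\le3N-2$ can be non-zero, so it suffices to show that
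\begin{equation}\label{lip}
\big|\sqrt{w(n)}-\sqrt{w(n-1)}\big|\le\sqrt2/N.
\end{equation}
When $w(n)>0$, the left-hand side is at most $|w'(n)|/\sqrt{w(n)}$. The generating function of $w'$ is $N^{-2}(1-z^N)(1+\dots+z^{N-1})^2$.

For $0\le n\le N-1$, we have
\[
w'(n)=\frac{n+1}{N^2},\qquad w(n)=\frac{(n+1)(n+2)}{2N^2},
\]
and \eqref{lip} follows. The symmetry $w(n)=w(3N-3-n)$ then gives \eqref{lip} for $2N-1\le n\le3N-2$.

For $N\le n\le2N-2$, we have $w'(n)=(3N-2-2n)/N^2$. So $|w'(n)|\le1/N$, and $w$ is concave on $[N-1,2N-2]$. Hence $w(n)\ge w(N-1)=w(2N-2)>1/2$, and \eqref{lip} holds in this range as well.

\end{document}
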